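\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\op}{op}

\title[Uniqueness for quadratic derivative Schr\"odinger equations]{Sharp uniqueness classes for quadratic derivative Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

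\begin{document}

\begin{abstract}
We consider the equation $i\partial_tu+\Delta u=(au+b\bar u)\cdot\nabla u$ on $\R^n$, $n\ge2$, with $a,b\in\C^n$. We prove that solutions with $\jb{x}^\gamma u\in C([0,T];H^\infty)$, $\gamma\ge0$, are determined by their initial data if and only if $b=0$, or $a+\bar b=0$, or $\gamma\ge1/2$. In every other case there is a dense set of data each of which has a continuum of solutions, all smooth up to the initial time.
\end{abstract}

\maketitle

\section{Introduction and state of the art}

We study the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
i\partial_tu+\Delta u=(au+b\bar u)\cdot\nabla u, & (t,x)\in[0,T]\times\R^n,\\
u(0,x)=u_0(x), & x\in\R^n,
\end{cases}
\end{equation}
where $a,b\in\C^n$ are constant and the dot is the bilinear product. With $D=-i\nabla$, the equation reads
\[
(\partial_t-i\Delta)u=Q(u,u),\qquad Q(f_1,f_2):=(af_1+b\bar f_1)\cdot Df_2 .
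\]
We look for solutions in $C([0,T];H^{\infty,\gamma})$, where
\[
H^{\infty,\gamma}=\{f:\ \jb{x}^\gamma f\in H^k(\R^n)\text{ for all }k\},\qquad\gamma\ge0,
\]
has its natural Fr\'echet topology. Such solutions are automatically smooth in time. Our question is whether they are determined by $u_0$.

The difference $w=u_1-u_2$ of two solutions satisfies
\begin{equation}\label{diff}
\partial_tw=i\Delta w+\beta\cdot Dw+c_1w+c_2\bar w,
\end{equation}
with $\beta=au_1+b\bar u_1$, $c_1=a\cdot Du_2$ and $c_2=b\cdot Du_2$. Since $\Re\beta=\Re((a+\bar b)u_1)$, the energy method loses a derivative unless $a+\bar b=0$. For time independent linear equations of this type, Mizohata \cite{Miz} showed that $L^2$ well-posedness requires the integrals of $\Re\beta\cdot dx$ over line segments to be bounded. Functions in $H^\infty$ need not have this property.

For this reason the general theory of quadratic derivative nonlinearities assumes some decay in space. Kenig, Ponce and Vega \cite{KPV93} proved existence and uniqueness for small data in weighted Sobolev spaces, and the smallness was removed in \cite{HO,Chi,KPV98}. The weights were replaced by summability conditions in \cite{BT,MMT}. For $n=1$, Ozawa \cite{Oz} treated \eqref{CP} under conditions on the primitive of $u_0$.

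Without decay, Christ \cite{Chr1} proved ill-posedness in every $H^s(\R)$ for the nonlinearity $u\partial_xu$. Kondo and Okamoto \cite{KO1} recently characterized the semilinear equations that are well-posed in $H^s(\R)$, $s>5/2$. For \eqref{CP} with $n=1$ their condition is $a+\bar b=0$, and when it fails a dense set of data has no solution. In \cite{KO2} they prove non-existence for a related system in any dimension.

These negative results concern existence and continuous dependence. They leave open whether decay is needed for uniqueness, which ill-posed problems such as the backward heat equation often retain. The non-uniqueness theorem of Christ \cite{Chr2} for nonlinear Schr\"odinger equations deals with generalized solutions in Sobolev spaces of negative order. The solutions of the Navier--Stokes equations built by inverse cascades in \cite{CP,CDP} are unbounded near the time at which they branch. Smooth counterexamples to local uniqueness are known for specially constructed linear equations \cite[Section 13.6]{Ho} and analytic nonlinear systems \cite{Me}. We know of no published example of two $H^\infty$ solutions with the same data for a polynomial Schr\"odinger equation with constant coefficients. Here we settle the uniqueness question for \eqref{CP} for all $a$, $b$, $\gamma$ and all $n\ge2$.

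\section{Main result}

Let $G^2_0$ be the space of compactly supported functions of Gevrey class $2$ on $\R^n$. It is dense in $H^{\infty,\gamma}$. Our main result says that without enough decay uniqueness fails near every datum.

\begin{theorem}\label{main}
Let $n\ge2$ and assume that
\begin{equation}\label{hyp}
b\ne0,\qquad a+\bar b\ne0,\qquad0\le\gamma<\tfrac12 .
\end{equation}
For every $\phi\in G_0^2$ there is $T>0$ with the following property. Every neighbourhood of $\phi$ in $H^{\infty,\gamma}$ contains a datum $u_0$ for which \eqref{CP} has solutions
\[
u_\tau\in C^\infty([0,T];H^{\infty,\gamma}),\qquad\tau\in[0,1],
\]
such that $u_\tau(t)\ne u_{\tau'}(t)$ whenever $\tau\ne\tau'$ and $0<t\le T$.
\end{theorem}

The next two results show that each condition in \eqref{hyp} is necessary. They hold for all $n\ge1$.

\begin{theorem}\label{main2}
If $\gamma\ge1/2$, then \eqref{CP} has at most one solution in $C([0,T];H^{\infty,\gamma})$.
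\end{theorem}

\begin{theorem}\label{main3}
If $b=0$ or $a+\bar b=0$, then \eqref{CP} has at most one solution in $C([0,T];H^\infty)$.
\end{theorem}

\begin{remark}
For $n\ge2$ the equation $i\partial_tu+\Delta u=\bar u\,\partial_{x_1}u$ thus has non-unique solutions in $C([0,T];H^s)$ for every $s$, with arbitrarily small data. In contrast, $H^\infty$ solutions of $i\partial_tu+\Delta u=u\,\partial_{x_1}u$ are unique, although both equations violate Mizohata's condition. Our construction needs two independent directions, and we do not know what happens under \eqref{hyp} when $n=1$.
\end{remark}

\begin{remark}
The case $a+\bar b=0$ is classical, and the range $\gamma>1/2$ follows from the method of Doi and Chihara \cite{Doi,Chi}. Both Theorem \ref{main} and the endpoint $\gamma=1/2$ use the exponential of a truncated ray integral together with a weight that decreases in time. This device is due to Kajitani and Baba \cite{KB}; see \cite{AA} for truncations adapted to the decay rate of the coefficients. Long thin regions of amplification were used to prove non-existence in \cite{KO2}, and cascades from infinite frequency appear in \cite{Chr2,CP,CDP}. Our construction puts one such amplifier between every two steps of a resonant cascade. The amplitudes can then decrease faster than any power of the frequency, which keeps the solutions smooth.
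\end{remark}

Section \ref{prel} collects the estimates for wave packets that we need. Theorem \ref{main} is proved in Section \ref{sec4}. Theorems \ref{main2} and \ref{main3} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Preliminaries}\label{prel}

\subsection{The wave packet transform}
Following \cite{KKI}, we let the window evolve by the free flow. Fix a positive centred Gaussian $g$ with $\|g\|_{L^2}^2=(2\pi)^{-n}$, and put $g_t=e^{it\Delta}g$. For $t\in[0,1]$ and $z=(x,\xi)\in\R^{2n}$ set
\[
g_{t,z}(y)=e^{i\xi\cdot y}g_t(y-x),\qquad V_tf(z)=\langle f,g_{t,z}\rangle,\qquad V_t^*W=\int W(z)g_{t,z}\,dz .
\]
Then $V_t^*V_t=I$ and, uniformly in $t$ (see \cite[Chapter 11]{Gr}),
\begin{equation}\label{map}
\|\jb{x}^\gamma V_t^*W\|_{H^k}\le C_{k,\gamma}\|\jb{x}^\gamma\jb{\xi}^kW\|_{L^2}.
\end{equation}
Let $F_t(x,\xi)=(x+2t\xi,\xi)$. We call the orbits of $F_t$ \emph{rays}. By Galilean invariance,
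\begin{equation}\label{gal}
e^{i(t-s)\Delta}g_{s,z}=e^{-i(t-s)|\xi|^2}g_{t,F_{t-s}z}.
\end{equation}

\subsection{Majorants}

\begin{definition}
A function $M>0$ on $\R^{2n}$ is \emph{moderate} if
\[
M(z)\le C_0e^{C_0|z-z'|^{1/3}}M(z')\qquad\text{for all }z,z'.
\]
It is a \emph{majorant} if in addition it is even in $\xi$ and $\jb\xi^kM$ is bounded for every $k$. We write $f\prec M$ if $|V_tf|\le M$. We write $f=O_G(m)$ if $|\partial^\alpha f(y)|\le C^{|\alpha|+1}\alpha!^2\,m(y)$ for all $\alpha$ and $y$.
\end{definition}

When $f$ and $M$ depend on $t$, these conditions are meant uniformly in $t\in[0,1]$. Products will be estimated through the symmetric expression
\[
\cB(M_1,M_2)(x,\xi)=\int M_1(x,\eta)M_2(x,\xi-\eta)\big(\jb\eta+\jb{\xi-\eta}\big)\,d\eta .
\]

\begin{lemma}\label{calc}
The constants below depend only on $n,a,b$ and on the constants in the hypotheses.
\begin{enumerate}
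\item[(i)] If $M$ is moderate and $f=O_G(M(\cdot,\xi_0))$, then $e^{i\xi_0\cdot y}f\prec CM$.
\item[(ii)] If $M$ is a majorant and $|W|\le M$, then $V_t^*W\prec CM$.
\item[(iii)] Let $M_1,M_2$ be majorants. If $f_1\prec M_1$, and $f_2\prec M_2$ or $\nabla f_2\prec M_2$, then $Q(f_1,f_2)\prec C\cB(M_1,M_2)$.
\item[(iv)] Let $B=O_G(\nu)$ and $\nabla B=O_G(\nu\jb y^{-p})$, where $\nu>0$ and $0\le p\le2$. Put $q(x,\xi)=(aB(x)+b\overline{B(x)})\cdot\xi$. For $W$ and $M$ as in (ii),
\[
Q(B,V_t^*W)-V_t^*(qW)\prec C\nu\,(1+\jb\xi\jb x^{-p})M .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $y\mapsto f(y)\overline{g_t(y-x)}$ is $O_G(M(x,\xi_0)e^{-c|y-x|^2})$. Integrating by parts an optimal number of times, we bound its Fourier transform at $\xi-\xi_0$ by $Ce^{-c|\xi-\xi_0|^{1/2}}M(x,\xi_0)\le CM(x,\xi)$.

(ii) This follows from $|\langle g_{t,z'},g_{t,z}\rangle|\le Ce^{-c|z-z'|^2}$.

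(iii) Expand $f_1$ and $f_2$ (or $\nabla f_2$) by means of $V_t^*V_t=I$. The resulting kernels are Gaussian integrals, bounded by
\[
C\jb{\xi_2}\,e^{-c|x_1-x|^2-c|x_2-x|^2}\sum_\pm e^{-c|\xi_2\pm\xi_1-\xi|^2}.
\]
Integrate in $x_1,x_2,\xi_1$, using that the $M_i$ are moderate and even in $\xi$.

(iv) The function $Q(B,g_{t,z'})-q(z')g_{t,z'}$ equals $e^{i\xi'\cdot y}$ times
\[
(q(y,\xi')-q(x',\xi'))\,g_t(y-x')+(aB+b\bar B)(y)\cdot Dg_t(y-x').
\]
This amplitude is $O_G\big(\nu(1+\jb{\xi'}\jb{x'}^{-p})e^{-c|y-x'|^2}\big)$. As in (i), the transform at $z$ is at most $C\nu(1+\jb{\xi'}\jb{x'}^{-p})e^{-c|z-z'|^{1/2}}$. Now integrate against $|W(z')|$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

The equation is invariant under $u\mapsto\mu u(\mu^2t,\mu x)$. It therefore suffices to work on the time interval $[0,1]$ with data near $\phi_\mu(x)=\mu\phi(\mu x)$, for one fixed small $\mu$. This gives $T=\mu^2$.

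The datum will be the sum of $\phi_\mu$, a sequence of thin \emph{tubes} on which $\Re\beta\ne0$, and a sequence of wave packets $P_j$, called \emph{pumps}. The solution $u_\tau$ also contains \emph{signals} $\tau S_j$, all of which vanish at $t=0$. At a time $t_j$, the signal $S_{j+1}$ collides with $P_j$ and creates a very small packet $S_j$ of lower frequency. This packet is amplified as it runs through the $j$-th tube, and then it meets $P_{j-1}$. Since $t_j\to0$, the chain has no first step and $\tau$ is free. The main task is to show that the tubes do not amplify the errors too much.

Fix $0<\varepsilon\le10^{-3}$ with $n\varepsilon<1-2\gamma$. We shall choose $K$ large, then $\mu$ small, and then $J\in\mathbb N$ large. Set $\delta=K^{-\varepsilon/8}$ and
\[
\lambda_j=K^j,\quad R_j=\lambda_j^{1-\varepsilon},\quad r_j=\lambda_j^\varepsilon,\quad\theta_j=\delta^j,\quad L_j=\log^3\lambda_j,\quad E_j=L_{j+1}-L_j .
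\]
Tubes, pumps and signals are indexed by $j\ge J$. The constants $C,c$ and those in $O_G$ do not depend on $K,\mu,J,j$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $K$ and $\mu$, but not on $J$ or $j$. The symbol $o(\cdot)$ refers to $J\to\infty$, uniformly in $j\ge J$. Note that $\log\lambda_j=o(E_j)$ and $E_j=o(L_j)$.

\subsection{Geometry of the cascade}
By \eqref{hyp} there is $\omega\in\C$ such that $\kappa=a\omega+b\bar\omega$ has real part $v\ne0$. Choose orthonormal vectors $e_0,e_1\in\R^n$ with $v\cdot e_i>0$ and $b\cdot e_i\ne0$. Put $f_j=e_0$ for even $j$, and $f_j=K^{-1}e_0+(1-K^{-2})^{1/2}e_1$ for odd $j$. We take $K$ so large that $v\cdot f_j\ge c$, $|b\cdot f_j|\ge c$ and $K^\varepsilon\ge10$. The frequencies of the signals and of the pumps are
\[
\xi_j=\lambda_jf_j,\qquad\zeta_j=\xi_{j+1}-\xi_j .
\]
They satisfy the resonance relation $\xi_j\cdot\zeta_j=0$. The collisions take place at
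\[
X_j=-R_jf_j-R_{j-1}f_{j+1},\qquad t_j=\frac{1-K^{2\varepsilon-2}}{2(K^\varepsilon-1)}\,\lambda_j^{-\varepsilon}.
\]
Then $X_{j-1}-X_j=(R_j-R_{j-2})f_j=2(t_{j-1}-t_j)\xi_j$. The centres of the signal and of the pump are
\[
Z_j(t)=X_j+2(t-t_j)\xi_j,\qquad Y_j(t)=X_j+2(t-t_j)\zeta_j ,
\]
and $Z_{j+1}(t_j)=X_j$. Let $\ell_j=X_j+\R f_j$, and define the tube
\[
T_j=\{x:\ R_j/4\le(x-X_j)\cdot f_j\le R_j/2,\ \dist(x,\ell_j)\le r_j\}.
\]
A line is \emph{aligned} with $T_m$ if it meets $T_m$ and makes an angle at most $\lambda_m^{-1/2}$ with $\ell_m$.

\begin{lemma}\label{geo}
Let $t\in[0,1]$.
\begin{enumerate}
\item[(a)] We have $|x|\asymp R_j$ on $T_j$, $\dist(0,\ell_j)\gtrsim R_j$, and $\dist(T_m,\ell_j)\gtrsim R_m+R_j$ for $m\ne j$.
\item[(b)] We have $R_j\lesssim|Y_j(t)|\lesssim\lambda_j$, $|Y_j(t)-Y_{j+1}(t)|\gtrsim R_j$, and $\dist(Y_j(t),T_m)\gtrsim R_j$ for all $m$.
\item[(c)] If $Y_j(t)$ is within $o(R_j)$ of the common point of two non-parallel lines $\ell_m,\ell_{m'}$, then this point is $X_j$ and $\{m,m'\}=\{j,j+1\}$.
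\item[(d)] On a line aligned with $T_m$ we have $|x|\gtrsim R_m$ and $\dist(x,\ell_m)\lesssim\lambda_m^{-1/2}|x|$. Such a line has distance $\gtrsim R_j$ from $T_j$ for every $j\ne m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use coordinates $(y_0,y_1)$ for the point $y_0f_j+y_1f_{j+1}$.

(a) The line $\ell_j$ is $\{y_1=-R_{j-1}\}$. On the axis of $T_m$ we have $y_1=-R_{m-1}$ if $m-j$ is even, and $y_1\in[-3R_m/4,-R_m/2]$ otherwise. The claims follow since $r_m=o(R_m)$.

(b) We have
\begin{equation}\label{Y}
Y_j(t)=(-R_j-s,\ Ks-R_{j-1}),\qquad s=2\lambda_j(t-t_j)\in[-R_j/2,2\lambda_j].
\end{equation}
This gives the first claim. The vector
\[
Y_j(t)-Y_{j+1}(t)=4(t-t_{j+1})\xi_{j+1}-2(t-t_j)\xi_j-2(t-t_{j+1})\xi_{j+2}
\]
has length $\gtrsim\lambda_j(|t-t_j|+|t-t_{j+1}|)\gtrsim R_j$. Finally, the form $Ky_0+y_1$ is constant along $Y_j$ and increases at a rate at least $1$ along the broken line $\dots,X_{m},X_{m-1},\dots$. The length of this broken line between $X_j$ and the axis of $T_m$ is $\gtrsim R_j+R_m$, which gives the last claim.

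(c) The common point is $(-R_p,-R_{p'})$, where $\{m,m'\}=\{p+1,p'+1\}$. The second coordinate in \eqref{Y} gives $s\le R_{j-1}/K+o(R_j)$. The first then gives $1/3\le R_p/R_j\le2$, so $p=j$ and $s=o(R_j)$. Hence $p'=j-1$.

(d) On such a line $\dist(x,\ell_m)\lesssim\lambda_m^{-1/2}(|x|+R_m)$. Since $\dist(0,\ell_m)\gtrsim R_m$, this forces $|x|\gtrsim R_m$. At points of the line with $|x|\lesssim R_j$ we thus have $\dist(x,\ell_m)=o(R_j)$, and the last claim follows from (a).
\end{proof}

\subsection{The background and the weights $\Phi^\pm$}
Fix two functions of Gevrey class $2$ with values in $[0,1]$. The first, $H$, is nondecreasing on $\R$, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. The second, $\chi$, is defined on $\R^n$, equal to $1$ for $|y|\le1/2$ and to $0$ for $|y|\ge1$. For a unit vector $e$ let $\pi_e$ be the orthogonal projection onto $e^\perp$. Set
\begin{gather*}
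H_j(x)=H\Big(\frac{(x-X_j)\cdot f_j}{R_j}\Big),\qquad
\Gamma_j(x)=L_jH_j(x)\,\chi\Big(\frac{\pi_{f_j}(x-X_j)}{r_j}\Big),\\
A_j=\frac{2f_j\cdot\nabla\Gamma_j}{v\cdot f_j}\ge0,\qquad A=\sum_jA_j,\qquad B=\phi_\mu+\omega A .
\end{gather*}
The function $A_j$ is supported in $T_j$, with $A_j=O_G(L_j/R_j)$ and $\nabla A_j=O_G(L_j/(R_jr_j))$. Hence $B$ is supported in $\Sigma=\supp\phi_\mu\cup\bigcup_jT_j$. For $\mu$ small and $J$ large,
\begin{equation}\label{B}
B=O_G(\delta^2\jb y^{-\varepsilon/2}),\qquad\nabla B=O_G(\delta^2\jb y^{-1-\varepsilon/2}).
\end{equation}
Let $q$ be as in Lemma \ref{calc}(iv). Then $|\Re q-A\,v\cdot\xi|\le C|\phi_\mu||\xi|$. By scaling, the integral of $|\phi_\mu||\xi|$ along any ray is at most $C$.

Take a smooth nonincreasing $\rho$ on $[0,\infty)$ with $\rho=1$ on $[0,2]$, $\rho=0$ on $[100,\infty)$ and $|\rho'|\le1/50$. With $\iota=\operatorname{sgn}(v\cdot\xi)$, put
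\[
\Phi^\pm(x,\xi)=|v\cdot\xi|\int_0^\infty A(x\pm2s\iota\xi)\rho(s)\,ds .
\]
Define $\Psi^\pm$ in the same way, with $|\rho'|$ in place of $\rho$. These functions are nonnegative and even in $\xi$, and they vanish at $\xi=0$. An integration by parts gives
\begin{equation}\label{trans}
2\xi\cdot\nabla_x\Phi^-=A\,v\cdot\xi-\iota\Psi^-,\qquad-2\xi\cdot\nabla_x\Phi^+=A\,v\cdot\xi-\iota\Psi^+ .
\end{equation}
We also set
\[
\jb z_J=(R_J^2+|z|^2)^{1/2},\qquad N(z)=\log^3\jb z_J,\qquad N_0(x)=N(x,0).
\]

\begin{lemma}\label{gain}
\begin{enumerate}
\item[(a)] The functions $\Phi^\pm,\Psi^\pm,N$ are H\"older continuous of exponent $1/3$ on $\R^{2n}$, with constant $o(1)$.
\item[(b)] If the line $x+\R\xi$ is aligned with no tube, then $\Phi^\pm\le1$. If it is aligned with $T_m$, then
\[
\Phi^-\le L_mH_m(x)+1,\qquad\Phi^+\le L_m(1-H_m(x))+1,\qquad L_m+2\le1.01N_0(x).
\]
In all cases $\Phi^++\Phi^-\le1.01N_0$ and $\Psi^++\Psi^-\le N_0/40$.
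\item[(c)] If $\dist(x,\ell_j)\le2r_j$ and $|(x-X_j)\cdot f_j|\le3\lambda_j$, then $\Phi^-(x,\pm\xi_j)=\Gamma_j(x)$ and $\Psi^-(x,\pm\xi_j)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The contribution of $A_j$ is bounded by $CL_j$ and has Lipschitz constant $CL_j/r_j$. Its H\"older constant is therefore at most $CL_jr_j^{-1/3}$, and these constants add up to $o(1)$. For $N$, use that $(\log^3s)'=o(s^{-2/3})$ for $s\ge R_J$.

(b) A line that is not aligned with $T_m$ meets it in a segment of length $\lesssim r_m\lambda_m^{1/2}$. The contribution of $A_m$ is then $\lesssim L_m\lambda_m^{2\varepsilon-1/2}$, and these contributions add up to $o(1)$. A line with unit direction $e$ that is aligned with $T_m$ meets no other tube. On it we use $A_m\le2L_m\,f_m\cdot\nabla H_m/(v\cdot f_m)$ and
\[
\frac{|v\cdot e|}{(v\cdot f_m)|e\cdot f_m|}=1+O(\lambda_m^{-1/2}).
\]
This gives the bounds for $\Phi^\pm$, and the same bounds for $50\Psi^\pm$. The bound for $L_m$ follows from $|x|\gtrsim R_m$.

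(c) Only $A_j$ and the values $s\le2$ contribute, and $(v\cdot\xi_j)A_j=2\xi_j\cdot\nabla\Gamma_j$.
\end{proof}

\subsection{Construction of the approximate solution}
Let $\Theta_j=\xi_j\cdot x-\lambda_j^2t$. By the resonance relation, $\Theta_{j+1}-\Theta_j=\zeta_j\cdot x-|\zeta_j|^2t$. The unit vector $n_j=(\xi_j-\zeta_j)/\lambda_{j+1}$ satisfies $n_j\cdot f_j=1/K$ and $Z_j-Y_j=2(t-t_j)\lambda_{j+1}n_j$. Define the numbers
\[
\beta_j=e^{-5L_j/2},\qquad\kappa_j=\frac{\kappa\cdot f_j}{v\cdot f_j},\qquad\alpha_j=\beta_je^{\kappa_jL_j},\qquad
\overline{p_j}=\frac{2\beta_j}{r_j\,(b\cdot f_{j+1})\,\alpha_{j+1}} .
\]
Since $\Re\kappa_j=1$, we have
\begin{equation}\label{amp}
|\alpha_j|=e^{-3L_j/2},\qquad|p_j\alpha_{j+1}|\le C\beta_j/r_j,\qquad|p_j|\le e^{-L_j+3E_j/2}\le e^{-0.999L_j}.
\end{equation}
Writing $y=(x-Y_j(t))/r_j$, we set
\begin{gather*}
\psi_j=H'(y\cdot n_j)\,\chi(\pi_{n_j}y),\qquad\chi_j=\chi\Big(\frac{\pi_{f_j}(x-X_j)}{2r_j}\Big),\\
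\sigma_j=\beta_j\,H(y\cdot n_j)\,\chi(\pi_{n_j}y)\,\chi_j\,e^{\kappa_j\Gamma_j},\\
S_j=e^{i\Theta_j}\sigma_j,\qquad P_j^0=p_j\,e^{i(\Theta_{j+1}-\Theta_j)}\psi_j,\qquad P_j(t)=e^{it\Delta}P_j^0(0).
\end{gather*}

The function $\psi_j$ is supported in $|x-Y_j(t)|\le2r_j$. Since $\pi_{n_j}(x-Y_j)=\pi_{n_j}(x-Z_j)$, the function $\sigma_j$ is supported in $|x-Z_j(t)|\le4r_j$. Moreover $\sigma_j=0$ for $t\le t_j-\lambda_j^{-1/2}$, in particular at $t=0$, and
\begin{equation}\label{flat}
\sigma_j=\alpha_j\quad\text{if }t\ge t_{j-1}-\lambda_j^{-1/2}\text{ and }|x-Z_j(t)|\le r_j/2 .
\end{equation}
We have $\psi_j=O_G(1)$ and, by Fa\`a di Bruno's formula, $\sigma_j=O_G(\beta_je^{\Gamma_j})$. In these bounds each $x$-derivative gains a factor $L_j/r_j$, and a $t$-derivative costs a factor $O(\lambda_j/r_j)$.

The products $\psi_j\chi_j$ and $\psi_j\sigma_{j+1}$ are supported in the collision region
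\begin{equation}\label{coll}
|x-X_j|\lesssim r_j,\qquad|t-t_j|\lesssim r_j/\lambda_j ,
\end{equation}
where $\Gamma_j=0$. Differentiating $\sigma_j$ therefore gives
\begin{equation}\label{sig}
(\partial_t+2\xi_j\cdot\nabla-A_j\,\kappa\cdot\xi_j)\sigma_j=\frac{2\lambda_{j+1}\beta_j}{r_j}\,\psi_j\chi_j=\overline{p_j}\,(b\cdot\xi_{j+1})\,\alpha_{j+1}\psi_j\chi_j .
\end{equation}
On the support of $\psi_j\chi_j$ we have $|Y_j-X_j|\le4r_j$, because $\zeta_j\perp f_j$. There $|Z_{j+1}-Y_j|=2\lambda_j|t-t_j|\le r_j$, so $|x-Z_{j+1}|\le3r_j\le r_{j+1}/2$. By \eqref{flat},
\begin{equation}\label{match}
\psi_j\,(\sigma_{j+1}-\alpha_{j+1}\chi_j)=0\quad\text{if }\dist(x,\ell_j)\le r_j .
\end{equation}

The collision also produces a non-resonant term at frequency $-\xi_j$. We write it as $b\,\overline{S_{j+1}}\cdot DP_j^0=e^{-i\Theta_j}\varrho_j$ and remove it with the corrector
\[
G_j=(2i\lambda_j^2)^{-1}e^{-i\Theta_j}\varrho_j .
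\]
Here $\varrho_j=O_G(\lambda_{j+1}\beta_j/r_j)$ is supported in \eqref{coll}. For $\tau\in[0,1]$, the approximate solution is $B+U$, where
\[
U=\sum_j(P_j+\tau S_j+\tau G_j).
\]
By \eqref{amp} the series converges in $C^1([0,1];\mathcal S(\R^n))$. Its initial value $\sum_jP_j(0)$ does not depend on $\tau$.

\subsection{Construction of the majorants}
Let $d_0$, $d_j$ and $\tilde d_j$ be the distances from $z$ to the sets $\Sigma\times\{0\}$,
\[
\{x:\dist(x,\ell_j)\le2r_j,\ |(x-X_j)\cdot f_j|\le(1+2t)\lambda_j\}\times\{\pm\xi_j\}
\]
and $\{x:|x-Y_j(t)|\le2r_j\}\times\{\pm\zeta_j\}$, respectively. With $k(t)=1.8-t/10$, define
\begin{align*}
\cA&=\delta\jb z^{-1-\varepsilon/2}\exp(\Phi^--12e^{-t}d_0^{1/3}),&
\cS_j&=\beta_j\exp(\Phi^--e^{-t}d_j^{1/3}),\\
\cR&=\exp\big(-k(t)N+\tfrac1{10}\Phi^--\tfrac9{10}\Phi^+\big),&
\cP_j&=|p_j|\exp(-3\tilde d_j^{1/3}).
\end{align*}
Put $\cS=\sum_j\cS_j$ and $\cP=\sum_j\cP_j$. The error $u-B-U$ will be controlled by
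\[
\cM=\cA+\cR+\sum_j\theta_j\cS_j .
\]
By Lemma \ref{gain}(a), all these functions are moderate with absolute constants. For $\cR$ and $\cS_j$ we even have $M(z)\le e^{2|z-z'|^{1/3}}M(z')$. Lemma \ref{gain}(b) gives $e^{-2.71N}\le\cR\le e^{-1.59N}$. If $|z|\le\lambda_j^{1+3\varepsilon}$, then $N\le1.01L_j$, and so
\begin{equation}\label{Rlow}
\cR\ge e^{-2.8L_j},\qquad\text{and}\qquad\cR\ge e^{-1.91L_j}\ \text{ if also }\Phi^+\le L_j/10 .
\end{equation}

Define the \emph{cores} of level $j$ by $\cS_j'=\cS_j\mathbf 1_{\{d_j\le r_j\}}$ and $\cP_j'=\cP_j\mathbf 1_{\{\tilde d_j\le r_j\}}$. If $d$ is $d_j$ or $\tilde d_j$ and $d>r_j$, then $\jb z_J\lesssim d^{1/\varepsilon}$, so $N=o(d^{1/3})$. It follows that
\begin{equation}\label{tail}
\sum_j(\cS_j-\cS_j')+\sum_j(\cP_j-\cP_j')\le\sum_je^{-r_j^{1/3}/4}e^{-3N}\le\cR .
\end{equation}
On the support of a core of level $j$ we have $R_j\lesssim|x|\lesssim\lambda_j$ and $|\xi|\lesssim\lambda_j$. On the support of $\cS_j'$ the line $x+\R\xi$ passes within $O(r_j)$ of $T_j$, so it is aligned with no other tube. Hence
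\begin{equation}\label{core}
\cS_j'\le\beta_j\exp\big(1+L_jH_j(x)-e^{-t}d_j^{1/3}\big)\le e|\alpha_j| .
\end{equation}
Thus $\cR$, $\cS$ and $\cP$ are rapidly decreasing majorants. Since $|\xi|\le d_0$, Lemma \ref{gain}(a) also gives
\begin{equation}\label{Aup}
\cA\le\delta\jb x^{-1-\varepsilon/2}\exp\big(-(12e^{-t}-o(1))d_0^{1/3}\big)\le\delta\jb x^{-1-\varepsilon/2}e^{-4d_0^{1/3}}.
\end{equation}

\begin{lemma}\label{super}
For $0\le s\le t\le1$ and $z_s=F_{s-t}z$,
\[
\exp\Big(\int_s^t\Re q(z_{s'})\,ds'\Big)\cM(s,z_s)\le C\cM(t,z).
\]
\end{lemma}

\begin{proof}
It suffices to show that along a ray each of $\log\cR$, $\log\cS_j$ and $\log\cA$ increases at least by the integral of $A\,v\cdot\xi-C$. For $\cR$ this follows from \eqref{trans}, because $-k'N=N/10$ dominates both $\Psi^++\Psi^-\le N/40$ and $|\xi\cdot\nabla_xN|=o(N)$.

Let $d$ be $d_0$ or $d_j$. The map $F_{t-s}$ has Lipschitz constant at most $e^{2(t-s)}$, and it sends the set defining $d$ at time $s$ into that at time $t$. Hence $e^{-2t}d$ is nonincreasing along rays. Consequently $-e^{-t}d^{1/3}$ increases at least by the integral of $\frac13e^{-t}d^{1/3}$. On the other hand $\Psi^-$ vanishes where $d=0$, so $\Psi^-\le o(1)d^{1/3}$ by Lemma \ref{gain}. We conclude by \eqref{trans} and $|2\xi\cdot\nabla_x\log\jb z|\le1$.
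\end{proof}

The next lemma describes $\cM$ near a collision. Put $\cM_j=\theta_j\cS_j+\lambda_j^{-1}\cR$, so that $\sum_j\cM_j\le\cM$.

\begin{lemma}\label{seed}
If $|x-X_j|+|\xi\mp\xi_j|\lesssim r_j$, then $\theta_j\beta_j\exp(-e^{-t}|\xi\mp\xi_j|^{1/3})\le\cM_j$.
\end{lemma}

\begin{proof}
If $\dist(x,\ell_j)\le2r_j$, the left side is at most $\theta_j\cS_j$. Suppose that $\dist(x,\ell_j)>2r_j$. Over a length $R_j$, the distance from the line $x+\R\xi$ to $\ell_j$ changes by $O(r_jR_j/\lambda_j)=o(r_j)$. So the line misses $T_j$ but passes within $O(r_j)$ of it. It is therefore aligned with no tube, and \eqref{Rlow} gives $\lambda_j^{-1}\cR\ge\beta_j$.
\end{proof}

From \eqref{B} and Lemmas \ref{calc}(i), \ref{gain}(c) and \ref{seed} we get
\begin{equation}\label{pieces}
B\prec C\jb x\cA,\quad\nabla B\prec C\cA,\quad S_j\prec C\cS_j,\quad G_j\prec C\cM_j,\quad P_j^0\prec C\cP_j .
\end{equation}
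Moreover,
\begin{equation}\label{pump}
P_j-P_j^0\prec Cr_j^{-2}\cP_j .
\end{equation}
Indeed, $(\partial_t-i\Delta)P_j^0=-ip_je^{i(\Theta_{j+1}-\Theta_j)}\Delta\psi_j\prec C|p_j|r_j^{-2}e^{-6d^{1/3}}$, where $d$ is the distance to $\{|x-Y_j(t)|\le2r_j\}\times\{\zeta_j\}$. This set moves with the flow, so $d$ changes by a factor at most $3$ along a ray. Duhamel's formula and \eqref{gal} give \eqref{pump}.

\subsection{Estimates of the interactions}
Set
\[
h=1+\jb\xi\jb x^{-1-\varepsilon/4}+\sum_j\frac{\lambda_{j+1}}{r_j}\mathbf 1_{\{|x-Y_j(t)|\le3r_j,\ \lambda_j/2\le|\xi|\le2\lambda_j\}} .
\]
A ray meets the support of at most one term of the sum, and its speed relative to the corresponding $Y_j$ is at least $\lambda_{j+1}$. Therefore
\begin{equation}\label{h}
\int_0^1h(t,F_tz)\,dt\le C\qquad\text{for all }z .
\end{equation}

\begin{proposition}\label{inter}
The function $\cB(\cM+\cP+\cS,\cM)$ and the function
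\[
\jb x\cB(\cA,\cP)+\cB(\cP,\cP)+\cB(\cS,\cS)+\sum_{i\ne j+1}\cB(\cP_j,\cS_i)
\]
are both bounded by $C\delta h\cM$.
\end{proposition}

\begin{proof}
Apart from $\jb x\cB(\cA,\cP)$, by \eqref{tail} we only have to estimate $\cB$ on pairs formed from $\cA$, $\cR$ and the cores. The pair $(\cP_j',\cS_{j+1}')$ occurs only with the factor $\theta_{j+1}$.

\smallskip
\noindent\textbf{Step 1: pairs containing $\cA$.} For $M=\cR$ or $M=\cS_j$, \eqref{Aup} gives
\begin{equation}\label{AM}
\cB(\cA,M)\le C\delta\jb\xi\jb x^{-1-\varepsilon/2}M .
\end{equation}
The same holds for $M=\cA$. Indeed, by symmetry we may integrate over $|\eta|\le|\xi-\eta|$. There $|\eta|\le d_0(x,\xi-\eta)$, so concavity gives
\[
d_0(x,\xi)^{1/3}\le d_0(x,\xi-\eta)^{1/3}+\tfrac13|\eta|^{1/3}.
\]
Hence $\cA(x,\xi-\eta)\le C\cA(x,\xi)\exp((4e^{-t}+o(1))|\eta|^{1/3})$, and we apply the first inequality in \eqref{Aup} to $\cA(x,\eta)$.

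On the support of $\cS_j'$ we have $\jb x^{-\varepsilon/4}\le\theta_j$. So \eqref{AM} gives $\cB(\cA,\cS_j')\le C\delta h\theta_j\cS_j$.

Next, $d=d_0(x,\xi-\eta)+\tilde d_j(x,\eta)$ satisfies $d\gtrsim R_j$ by Lemma \ref{geo}(b). Thus $\jb z_J+|\eta|\lesssim\lambda_j+d\lesssim d^2$. As $\cA(x,\xi-\eta)\cP_j(x,\eta)\le e^{-3d^{1/3}}$, we get $\jb x\cB(\cA,\cP_j)\le\lambda_j^{-1}\cR$.

\smallskip
\noindent\textbf{Step 2: pairs containing $\cR$.} Write $\xi'=\xi-\eta$. Then
\begin{equation}\label{ratio}
\frac{\cR(x,\xi')}{\cR(x,\xi)}\le e^{k(t)(N(x,\xi)-N(x,\xi'))+\Omega},\qquad\Omega=\tfrac1{10}\Phi^-(x,\xi')+\tfrac9{10}\Phi^+(x,\xi),
\end{equation}
and $\Omega\le1.01N_0(x)$. If $|\eta|\le|\xi'|$, then $N(x,\xi)-N(x,\xi')\le3\log^2\jb{(x,\eta)}_J=o(N(x,\eta))$. Therefore
\[
\cB(\cR,\cR)\le C\jb\xi\cR\int\jb\eta e^{-N(x,\eta)/2}\,d\eta\le o(1)\,h\cR .
\]

For the cores we claim that
\begin{equation}\label{claim}
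(\cS_j'+\cP_j')(x,\eta)\,\cR(x,\xi')\le2e^{-E_j/20}\,\cR(x,\xi).
\end{equation}
Since $|x|+|\eta|\lesssim\lambda_j$ on the supports and $\log\lambda_j=o(E_j)$, this implies $\cB(\cS_j'+\cP_j',\cR)\le\lambda_j^{-1}h\cR$.

On these supports $N_0\le(1+o(1))L_j$. Also $|x|\gtrsim R_j$ and $|\eta|\lesssim\lambda_j$, so the concavity of $\log^3$ gives $N(x,\xi)-N(x,\xi')\le4\varepsilon L_j$. The ratio \eqref{ratio} is thus at most $e^{1.1L_j}$, and \eqref{core} proves the claim for $\cS_j'$. For $\cP_j'$ it follows from \eqref{amp} whenever $\Omega\le0.96L_j$. By Lemma \ref{gain}(b), this inequality holds unless $x+\R\xi$ and $x+\R\xi'$ are aligned with two different tubes $T_m$ and $T_{m'}$, and
\[
\Phi^+(x,\xi)>1+L_j/2,\qquad\Phi^-(x,\xi')>1+L_j/2 .
\]

In that case $\lambda_m,\lambda_{m'}\ge\lambda_j^{3/4}$. By Lemma \ref{geo}(d), $x$ is within $O(\lambda_j^{5/8})$ of both $\ell_m$ and $\ell_{m'}$. By Lemma \ref{geo}(a) these lines are not parallel. Lemma \ref{geo}(c) now gives $\{m,m'\}=\{j,j+1\}$ and $|x-X_j|=o(R_j)$. As $H_{j+1}(x)=1$ and $\Phi^+(x,\xi)>1$, we must have $m=j$ and $m'=j+1$. So $\xi$ and $\xi'$ make angles $o(1)$ with $\R f_j$ and $\R f_{j+1}$, while $\xi-\xi'=\pm\zeta_j+O(r_j)$. It follows that $|\xi|=(1+o(1))\lambda_j$ and $|\xi'|=(1+o(1))\lambda_{j+1}$. Hence
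\[
N(x,\xi)-N(x,\xi')=-(1+o(1))E_j,\qquad\Omega\le L_j+E_j/10+2 .
\]
By \eqref{amp} and $k\ge1.7$, the product of $|p_j|$ and the ratio \eqref{ratio} is at most $\exp((1.5-1.7+0.1+o(1))E_j)$. This proves \eqref{claim}.

\smallskip
\noindent\textbf{Step 3: two cores, away from resonance.} Take cores of levels $i$ and $j$, and let $l=\min\{i,j\}$. They interact only if $\lambda_i,\lambda_j\le\lambda_l^{1+2\varepsilon}$, and then \eqref{Rlow} applies with index $l$. There are $O(l)$ such pairs for each $l$. We show that each contributes at most $\lambda_l^{-1}\cR$, except for the part treated in Step 4.

For two signals, $\cB(\cS_i',\cS_j')\le e^{-2.9L_l}$, and the first bound in \eqref{Rlow} suffices. The cores $\cP_j'$ and $\cS_j'$ interact only within $O(r_j)$ of $X_j$, where $H_j=0$. By \eqref{core}, $\cB(\cP_j',\cS_j')\le e^{-3L_j}$, which again suffices.

The remaining interactions are bounded by $e^{-1.99L_l}$, so it is enough to show that $\Phi^+(x,\xi)\le L_l/10$. Their frequencies are $\xi=\xi_*+O(r_i+r_j)$, where $\xi_*=\pm\zeta_j\pm\zeta_i$, or $\xi_*=\pm\zeta_j\pm\xi_i$ with $i\ne j$. Each coordinate of $\xi_*$ in the basis $f_0,f_1$ is a signed sum of one or two powers of $K$. Both coordinates have modulus $\gtrsim\lambda_l$, except in three cases:
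\begin{itemize}
\item A pump interacts with itself and $\xi_*=0$. Then $|\xi|\lesssim r_j$ and $|x|\gtrsim R_j$, so $\Phi^+\lesssim r_jR_j^{-1/2}=o(1)$ by definition.
\item The two cores are consecutive pumps. By Lemma \ref{geo}(b) they do not interact.
\item The cores are $\cP_j'$ and $\cS_{j+1}'$, and $\xi_*=\pm\xi_j$. This is the resonance of Step 4.
\end{itemize}
In all other cases $\xi$ makes an angle $\gtrsim\lambda_l^{-2\varepsilon}$ with both $\R f_0$ and $\R f_1$. Alignment with $T_m$ then requires $\lambda_m\lesssim\lambda_l^{4\varepsilon}$, and Lemma \ref{gain}(b) gives $\Phi^+\le L_l/10$.

\smallskip
\noindent\textbf{Step 4: the resonance.} The remaining part of $\theta_{j+1}\cB(\cP_j',\cS_{j+1}')$ is supported where $|x-Y_j(t)|\le3r_j$ and $|x-X_j|+|\xi\mp\xi_j|\lesssim r_j$. In the integral, $\jb\eta+\jb{\xi-\eta}\le3\lambda_{j+1}$. By \eqref{core}, \eqref{amp} and the subadditivity of $|\cdot|^{1/3}$, this part is at most
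\[
C\theta_{j+1}\lambda_{j+1}|p_j\alpha_{j+1}|\,e^{-e^{-t}|\xi\mp\xi_j|^{1/3}}
\le C\delta\,\frac{\lambda_{j+1}}{r_j}\,\theta_j\beta_j\,e^{-e^{-t}|\xi\mp\xi_j|^{1/3}},
\]
with $C$ independent of $K$. By Lemma \ref{seed} this is at most $C\delta h\cM_j$. Summing all contributions and taking $J$ large completes the proof.
\end{proof}

\subsection{Estimate of the residual}

\begin{lemma}\label{res}
The residual $\mathcal E=Q(B+U,B+U)-(\partial_t-i\Delta)(B+U)$ satisfies $\mathcal E\prec C\delta h\cM$.
\end{lemma}

\begin{proof}
By \eqref{B} and Lemma \ref{calc}(i), $Q(B,B)+i\Delta B\prec C\delta\cA$. We have $(\partial_t-i\Delta)P_j=0$, and $Q(B,G_j)=0$ because the supports are disjoint. Lemma \ref{calc}(iii), \eqref{pieces}, \eqref{pump} and Proposition \ref{inter} take care of $Q(U,B)$ and of $Q(B,\sum_jP_j)$. They also cover all of $Q(U,U)$ except the products of $P_j$ with $S_{j+1}$. In those products they allow us to replace $P_j$ by $P_j^0$, since $r_j^{-2}\le\theta_{j+1}$. What is left is $\tau$ times the sum over $j$ of
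\[
Q(B,S_j)+Q(P_j^0,S_{j+1})+Q(S_{j+1},P_j^0)-(\partial_t-i\Delta)(S_j+G_j).
\]
We have $Q(B,S_j)=A_j\kappa\cdot DS_j$. By \eqref{sig}, the expression above is $I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=e^{i\Theta_j}(A_j\kappa\cdot D\sigma_j+i\Delta\sigma_j),\\
I_2&=e^{i\Theta_j}\,\overline{p_j}\,\psi_j\,b\cdot D\sigma_{j+1}-(2i\lambda_j^2)^{-1}e^{-i\Theta_j}(\partial_t-2\xi_j\cdot\nabla-i\Delta)\varrho_j,\\
I_3&=e^{i\Theta_j}\,\overline{p_j}\,(b\cdot\xi_{j+1})\,\psi_j(\sigma_{j+1}-\alpha_{j+1}\chi_j),\\
I_4&=a\cdot D(P_j^0S_{j+1}).
\end{align*}
We apply Lemma \ref{calc}(i) to each term. The amplitude of $I_1$ is $O_G(\beta_je^{\Gamma_j}/r_j)$, so $I_1\prec\delta\theta_j\cS_j$. The two amplitudes in $I_2$ are $O_G(\beta_j/r_j)$ and supported in \eqref{coll}. Hence $I_2\prec\delta\cM_j$ by Lemma \ref{seed}.

The amplitudes of $I_3$ and $I_4$ are $O_G(\lambda_j\beta_j)$ and supported in \eqref{coll}. By \eqref{match}, for $x$ in the support of $I_3$ the function $A$ vanishes on $x+\R\xi_j$, so $\Phi^+(x,\xi_j)=0$. The frequency of $I_4$ is $\xi_{j+1}+\zeta_j$, where $\Phi^+\le L_j/10$ by Step 3 above. Thus \eqref{Rlow} gives $I_3+I_4\prec\delta\lambda_j^{-1}\cR$.
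\end{proof}

\subsection{Fixed point argument and conclusion}
The function $u=B+U+w$ solves the equation if and only if
\begin{equation}\label{weq}
(\partial_t-i\Delta)w=Q(B,w)+\mathcal F(w),
\end{equation}
where $\mathcal F(w)=\mathcal E+Q(w,B)+Q(U,w)+Q(w,U)+Q(w,w)$. Consider the Borel functions $W$ on $[0,1]\times\R^{2n}$ with $|W|\le\cM$. They form a complete metric space for the distance $\sup|W-W'|/\cM$. Given such a $W$, put $w=V_t^*W$ and
\begin{gather*}
\mathcal G=V_t\big(\mathcal F(w)+Q(B,w)-V_t^*(qW)\big),\\
\mathcal TW(t,z)=\int_0^t\exp\Big(\int_s^t\big(q(z_{s'})-i|\xi|^2\big)\,ds'\Big)\mathcal G(s,z_s)\,ds,\qquad z_s=F_{s-t}z .
\end{gather*}
Lemmas \ref{calc} and \ref{res} and Proposition \ref{inter} give $|\mathcal G|\le C\delta h\cM$. Then Lemma \ref{super} and \eqref{h} give $|\mathcal TW|\le C\delta\cM$. Since $Q$ is bilinear over $\R$, the same estimates show that $\mathcal T$ has Lipschitz constant $C\delta$. The constant $C$ does not depend on $K$. We fix $K$ so that $C\delta\le1/2$, and then $\mu$ so that \eqref{B} holds. For every large $J$ and every $\tau\in[0,1]$, the map $\mathcal T$ has a fixed point $W$.

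\smallskip
\noindent\textbf{Regularity.} The fixed point satisfies
\[
W(t,z)=\int_0^te^{-i(t-s)|\xi|^2}(qW+\mathcal G)(s,z_s)\,ds .
\]
By \eqref{gal}, $w(t)=\int_0^te^{i(t-s)\Delta}V_s^*(qW+\mathcal G)\,ds$. Since $V_s^*V_s=I$, this is \eqref{weq} with $w(0)=0$. The condition $n\varepsilon<1-2\gamma$ implies
\begin{equation}\label{sum}
\sum_jL_j^2R_j^{2\gamma-1}r_j^{n-1}=o(1).
\end{equation}
By \eqref{Aup} and \eqref{sum}, $\jb x^\gamma\jb\xi^k\cM$ is bounded in $L^2$ for every $k$, uniformly in $t$. Also $|qW+\mathcal G|\lesssim\jb\xi\cM$. By \eqref{map}, and since $e^{it\Delta}$ is a continuous group on $H^{\infty,\gamma}$, we get $w\in C([0,1];H^{\infty,\gamma})$. So $u_\tau=B+U+w$ is a solution in this class. It is smooth in time by the equation.

\smallskip
\noindent\textbf{The datum.} All the $u_\tau$ have the initial value
\[
\phi_\mu+\omega A+\sum_jP_j(0).
\]
By \eqref{sum} and \eqref{amp}, it tends to $\phi_\mu$ in $H^{\infty,\gamma}$ as $J\to\infty$.

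\smallskip
\noindent\textbf{The solutions are distinct.} Fix $J$ and $t\in(0,1]$, and let $z^j=(Z_j(t),\xi_j)$. By \eqref{flat} and $|\sigma_j|\le|\alpha_j|$, we have $|V_tS_j(z^j)|/|\alpha_j|\to\int g$ as $j\to\infty$. The point $z^j$ lies in the support of no core other than $\cS_j'$. Hence \eqref{pieces}, \eqref{pump} and \eqref{tail} give
\[
|V_t(u_\tau-\tau S_j)(z^j)|\le C(\jb x\cA+\cR+\theta_j\cS_j)(t,z^j)\le C\big(e^{-\lambda_j^{1/3}}+e^{-1.59L_j}+\theta_j|\alpha_j|\big).
\]
Since $|\alpha_j|=e^{-1.5L_j}$, we conclude that
\[
\lim_{j\to\infty}|\alpha_j|^{-1}\,|V_t(u_\tau(t))(z^j)|=\tau\int g\,dy .
\]
Thus $u_\tau(t)$ determines $\tau$, and Theorem \ref{main} is proved.\qed

\section{Proof of Theorem \ref{main2}}\label{sec5}

We may assume that $\gamma=1/2$ and, by iteration, that $T\le1/4$. Let $w$ solve \eqref{diff} with $w(0)=0$. We write $\|\cdot\|_s$ for the $H^s$ norm and $S^m$ for the usual symbol class $S^m_{1,0}$.

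We first remove the term $c_2\bar w$. Put $\tilde w=w+\frac i2c_2\jb D^{-2}\bar w$. Since $(\partial_t-i\Delta)\bar w=-2i\Delta\bar w$ up to terms of order one, we obtain
\begin{equation}\label{nf}
\partial_t\tilde w=i\Delta\tilde w+\beta\cdot D\tilde w+c_1\tilde w+f,\qquad\|f\|_0\le C\|w\|_{-1}.
\end{equation}

Next we construct the weight. For $p\in\mathbb Z$, let $m_p$ be the supremum of $|\beta(t,x)|$ over all $t$ and all $x$ such that $|x_k-p|\le1$ for some $k$. We have $\beta\in C^1([0,T];H^{\infty,1/2})$. Sobolev's inequality on the sets $[0,T]\times(\text{unit cube})$ gives $\sum_p\jb p\,m_p^2<\infty$ and $|\beta|\le C\jb x^{-1/2}$. Let $\chi$ be the one-dimensional version of the cut-off of Section \ref{sec4}, and put $\varphi(y)=\sum_pm_p\chi(y-p)$. All derivatives of $\varphi$ are bounded, and $|\beta(t,x)|\le\varphi(x_k)$ for every $k$. By the Cauchy--Schwarz inequality, $\int_{-R}^R\varphi\le C(\log R)^{1/2}$ for $R\ge2$. Set
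\[
\Lambda(x,\xi)=\sum_{k=1}^n\frac{\xi_k}{\jb\xi}\int_0^{x_k}\varphi(y)\,\chi\Big(\frac y{\jb\xi^2}\Big)dy,\qquad l(\xi)=\log(1+\jb\xi).
\]
Then $\Lambda\in l^{1/2}S^0$ and $\nabla_x\Lambda\in S^0$. The symbol $m=2\xi\cdot\nabla_x\Lambda-\beta\cdot\xi\in S^1$ satisfies $\Re m\ge-C$. Indeed, for $|x|\le\jb\xi^2/2$ we have $2\xi\cdot\nabla_x\Lambda\ge2|\beta||\xi|^2/\jb\xi$. For the other $x$ we have $\xi\cdot\nabla_x\Lambda\ge0$ and $|\beta||\xi|\le C$.

Let $E=\op(\mathsf e)$, where $\mathsf e=\exp(-\Lambda-(t+\frac14)l)$. For every $\epsilon>0$ we have $\mathsf e^{\pm1}\in S^{\mp(t+1/4)+\epsilon}$. Also $\nabla_x\mathsf e\in\mathsf e\,S^0$ and $\nabla_\xi\mathsf e\in\mathsf e\,l^{1/2}S^{-1}$. Let $p\in S^1$. The composition formula, expanded to two terms, shows that $E\op(p)$ and $\op(p\,\mathsf e)$ both have the form
\[
\op(p+r)E+\op(r'),\qquad r\in l^{1/2}S^0,\quad r'\in S^{-1}.
\]
Furthermore $E\,i\Delta=i\Delta E+\op(2\xi\cdot\nabla_x\mathsf e-i\Delta_x\mathsf e)$. Thus \eqref{nf} gives, for $Y=E\tilde w$,
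\[
\partial_tY=i\Delta Y-\op(m+l+r)Y+\tilde f,\qquad r\in l^{1/2}S^0,\quad\|\tilde f\|_0\le C\|w\|_{-1}.
\]
The sharp G\aa rding inequality gives $\Re\langle\op(m)Y,Y\rangle\ge-C\|Y\|_0^2$. We also have $\|\op(r)Y\|_0\le C\|l(D)^{1/2}Y\|_0$, so the term containing $l$ absorbs the one containing $r$. Hence
\[
\frac d{dt}\|Y\|_0^2\le C\big(\|Y\|_0^2+\|w\|_{-1}^2\big).
\]
From \eqref{diff} we get $\frac d{dt}\|w\|_{-2}^2\le C\|w\|_{-1}^2$. Finally, $\op(\mathsf e^{-1})E-I$ has order at most $-1/2$, so interpolation yields $\|w\|_{-1}\le C(\|Y\|_0+\|w\|_{-2})$. Gronwall's lemma for $\|Y\|_0^2+\|w\|_{-2}^2$ shows that $w=0$.\qed

\section{Proof of Theorem \ref{main3}}\label{sec6}

If $a+\bar b=0$, then $\beta\cdot D$ in \eqref{diff} is a real vector field. An integration by parts gives $\frac d{dt}\|w\|_0^2\le C\|w\|_0^2$, so $w=0$.

Now let $b=0$. We show that every solution $u\in C([0,T];H^\infty)$ extends holomorphically in time. For each $t\in[0,T]$ consider the parabolic problem
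\begin{equation}\label{par}
\partial_sU=\Delta U-U\,a\cdot\nabla U,\qquad U(t,0)=u(t).
\end{equation}
Fix a large $k$. The contraction principle in $C([0,s_0];H^k)$ gives a unique solution, with $s_0>0$ independent of $t$, and this solution depends smoothly on the datum. In particular $U$ is of class $C^2$ on $[0,T]\times[0,s_0]$ with values in $H^{k-4}$.

The linearization of \eqref{par} is complex linear. Therefore $Y=\partial_tU-i\partial_sU$ solves
\[
\partial_sY=\Delta Y-a\cdot\nabla(UY).
\]
At $s=0$ we have $Y=\partial_tu-i\Delta u+iu\,a\cdot\nabla u=0$. The energy estimate gives $Y=0$, which means that $U$ is a holomorphic function of $t-is$.

If $u_1(0)=u_2(0)$, uniqueness for \eqref{par} shows that the extensions $U_1$ and $U_2$ agree on the side $t=0$ of a common rectangle. By Schwarz reflection and the identity theorem they agree on the whole rectangle. Setting $s=0$ gives $u_1=u_2$.\qed

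\end{document}
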